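# Brownian Motion on a Sphere of Any Dimension: Distribution of Non-Abelian Geometric Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

A frame that is parallel transported along a Brownian path on the sphere $S^d$, and brought home along the shortest geodesic, returns rotated. We find the exact distribution of this rotation for every $d\ge2$ and every time. For $d=2$ it is the known distribution of solid angles. In all dimensions the rotation angles form a determinantal point process, whose kernel we give explicitly. As $d\to\infty$ their density tends to a Poisson kernel, and the rotation becomes uniformly distributed abruptly at time $2\log d$, with an error function profile.

---

Suppose that a particle leaves the north pole of the unit sphere $S^d$ and diffuses for a time $\beta$, carrying a tangent frame by parallel transport. Almost surely there is a unique shortest geodesic along which the frame can be brought back. It then differs from the original frame by a rotation $H$, the holonomy. On $S^2$ this is a turn through the enclosed solid angle. For $d\ge3$ the turns acquired on different parts of the path do not commute. How is $H$ distributed?

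The question arises for a degenerate quantum level under a slowly fluctuating Hamiltonian, whose geometric phase is a matrix [1]. If the Hamiltonian is $\hat r\cdot\Gamma$, with $\hat r\in S^d$ and $\Gamma$ a set of $d+1$ Dirac matrices, that matrix is $H$ in a spinor representation. The case $d=4$ describes a spin $3/2$ in a quadrupole field [2].

On $S^2$, closed paths were treated in [3], and Krishna, Samuel and Sinha [4] solved the problem for open paths. Their Abelian phase has since been studied on complex projective spaces [5] and, by Reber, on all compact Hermitian symmetric spaces [6]. Quaternionic analogues are also known [7]. On $S^4$ they describe one of the two $SU(2)$ factors of $H$. In flat space, Dela Cruz and Oberhauser [8] recently showed that the singular values of the matrix of Lévy areas are determinantal and obey a Cauchy law in high dimension. Their derivation splits the characteristic function into independent planar factors, which the non-commuting holonomy does not allow. To our knowledge the law of the full holonomy has not been found on any sphere with $d\ge3$.

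Here we obtain that law, in Eq. (13). From it we derive all correlation functions of the rotation angles, Eqs. (16) and (17). We then prove two limit laws for large $d$, Eqs. (18) and (19). As in [4], characters count the phase, and the average over the endpoint requires overlap integrals of eigenfunctions. We evaluate these with the Cayley transform, which turns the geodesic rule into the deletion of a row and a column of a matrix. This property of the transform appears in Neretin's work on Hua integrals [9].

We begin with notation. Let $m=\lfloor d/2\rfloor$, $M=\lceil d/2\rceil$, $G=\mathrm{Spin}(d+1)$ and $K=\mathrm{Spin}(d)$. A group element and the rotation it covers are denoted by the same letter. Let $e_0$ be the north pole and $Y_i=e_ie_0^T-e_0e_i^T$ for $1\le i\le d$. The diffusing frame solves the Stratonovich equation
$$dU=U\sum_iY_i\circ dW_i,\qquad U(0)=1,$$
with independent standard Wiener processes $W_i$. Then $Ue_0$ is Brownian motion with diffusion constant $1/2$, and the other columns of $U$ are parallel along it [10]. If $Ue_0=e_0\cos\theta+\omega\sin\theta$, with $\theta<\pi$ and $\omega\perp e_0$, the holonomy is defined by
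$$U=\exp(\theta\,\omega\cdot Y)\,H,\qquad H\in K. \tag{1}$$
Rotating or reflecting the $W_i$ conjugates $H$, so its law is determined by the averages of the irreducible characters $\chi_\mu$ of $K$. We compute the slightly more general generating function
$$\tilde P_\mu(s)=\big\langle\cos^{2s}(\theta/2)\,\chi_\mu(H)\big\rangle,\qquad s\ge0, \tag{2}$$
at time $\beta$, and write $\tilde P_\mu=\tilde P_\mu(0)$.

We use standard facts about representations of the orthogonal groups [11]. The highest weights $\mu=(\mu_1,\dots,\mu_m)$ of $K$ and $\lambda=(\lambda_1,\dots,\lambda_M)$ of $G$ have entries that are all integers or all half odd integers. The representation $\lambda$ contains $\mu$ at most once. It does so, written $\lambda\succ\mu$, exactly when $\lambda_1-\mu_1$ is an integer and
$$\lambda_1\ge\mu_1\ge\dots\ge\lambda_m\ge|\mu_m|\quad(d\text{ even}),\qquad \lambda_1\ge\mu_1\ge\dots\ge\mu_m\ge|\lambda_{m+1}|\quad(d\text{ odd}).$$
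For even $d$ we set $\lambda_{m+1}=0$. In that case reflection symmetry shows that (2) does not depend on the sign of $\mu_m$. Put
$$g_j=|\mu_j|+\tfrac d2-j,\qquad \ell_j=|\lambda_j|+\tfrac{d+1}2-j,\qquad n_j=\lambda_j-|\mu_j|.$$

The operator $-\sum Y_i^2$ is the difference of the Casimir operators of $G$ and $K$. On the component $\mu$ of $\lambda$ it has the eigenvalue
$$E_{\lambda\mu}=\sum_{j=1}^M\ell_j^2-\sum_{j=1}^mg_j^2-\frac{d(d-1)}8=\sum_{j=1}^m\Big[|\mu_j|+n_j\big(n_j+2|\mu_j|+d+1-2j\big)\Big]+\lambda_{m+1}^2. \tag{3}$$
Let $\pi_\lambda$ be the representation matrix and $\Pi_{\lambda\mu}$ the projector on this component. Itô's formula gives
$$\langle\pi_\lambda(U)\rangle=\sum_{\mu\prec\lambda}e^{-\beta E_{\lambda\mu}/2}\,\Pi_{\lambda\mu}. \tag{4}$$
Since $E_{\lambda\mu}\ge\lambda_1$ and dimensions grow polynomially, the Peter–Weyl series
$$\sum_\lambda\dim\lambda\sum_{\mu\prec\lambda}e^{-\beta E_{\lambda\mu}/2}\,\mathrm{tr}\big[\Pi_{\lambda\mu}\pi_\lambda(U^{-1})\big]$$
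converges uniformly. It is the density of $U$ with respect to normalised Haar measure.

Now write $\Pi_{\lambda\mu'}=\dim\mu'\int_K\overline{\chi_{\mu'}(k)}\,\pi_\lambda(k)\,dk$. The substitution $U\to Uk$ fixes $\theta$ and replaces $H$ by $Hk$. By orthogonality of characters, only $\mu'=\mu$ contributes to (2), and
$$\tilde P_\mu(s)=\sum_{\lambda\succ\mu}\dim\lambda\;e^{-\beta E_{\lambda\mu}/2}\,c_{\lambda\mu},\qquad c_{\lambda\mu}=\int_G\cos^{2s}(\theta/2)\,\chi_\mu(H)\,\overline{\chi_\lambda(U)}\,dU. \tag{5}$$
The same argument shows that $c_{\lambda\mu}=0$ unless $\lambda\succ\mu$. Also, $H$ is Haar distributed when $U$ is, so Bessel's inequality gives $\sum_\lambda|c_{\lambda\mu}|^2\le1$.

It is instructive to evaluate $c_{\lambda\mu}$ first on $S^2$, because the resulting integral solves the general problem too. Write $c(\psi)=\cos(\psi/2)$ and $\alpha=d/2+s$. For $d=2$, $U$ is a unit quaternion with rotation angle $\psi$ and axis $\hat n$, and $H$ is a turn through $\pm\phi$. Since $U$ and $-U$ contribute equally, we may take $0<\psi<\pi$. Equation (1) gives
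$$\tan(\phi/2)=|\hat n\cdot e_0|\tan(\psi/2),\qquad \cos(\theta/2)=c(\psi)/c(\phi).$$
Under Haar measure $\psi$ has density $(2/\pi)\sin^2(\psi/2)$, and $\hat n\cdot e_0$ is independent and uniform on $[-1,1]$. With $\chi_\lambda=\sin\ell\psi/\sin(\psi/2)$ we find $c_{\lambda\mu}=I(\ell,g)/\pi$, where
$$I(\ell,g)=\int_0^\pi d\psi\,\sin(\ell\psi)\,c(\psi)^{2\alpha-1}\int_0^\psi d\phi\,\cos(g\phi)\,c(\phi)^{-2\alpha}. \tag{6}$$
The inner integral is $O(c(\psi)^{1-2\alpha})$ near $\pi$. Hence (6) converges absolutely, and no boundary terms arise when we integrate by parts using
$$-2\,\partial_\psi\big[\cos(h\psi)\,c^{2\alpha}\big]=c^{2\alpha-1}\big[(h+\alpha)\sin(h+\tfrac12)\psi+(h-\alpha)\sin(h-\tfrac12)\psi\big].$$
For $h\ge0$ with $h-g$ an integer, the result is
$$(h+\alpha)I(h+\tfrac12,g)+(h-\alpha)I(h-\tfrac12,g)=2\int_0^\pi\cos h\psi\,\cos g\psi\,d\psi .$$
The right side is $\pi\delta_{hg}$, doubled if $g=0$. The recursion is started by the fact that $I$ is odd in $\ell$. Its solution is $I=\pi r$, where $r(\ell,g)=0$ for $0\le\ell<g$ and
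$$r(g+n+\tfrac12,g)=(-1)^n\frac{(g+1-\alpha)_n}{(g+\alpha)_{n+1}},\qquad n=0,1,\dots \tag{7}$$
Here $(x)_n=x(x+1)\cdots(x+n-1)$. For $\alpha=1$ and $g>0$, Eq. (5) becomes
$$\tilde P_g=\sum_{n\ge0}(-1)^n\frac{g\,(2n+2g+1)}{(g+n)(g+n+1)}\,e^{-\beta[n(n+1)+g(2n+1)]/2},$$
which is the generating function of [4].

We turn to general $d$. Outside a null set, the rotation $U$ can be written as $(1+A)(1-A)^{-1}$ with
$$A=\begin{pmatrix}0&-v^T\\ v&A'\end{pmatrix}$$
antisymmetric. In these coordinates Haar measure is proportional to $\det(1-A)^{-d}dA$ [9,12].

Multiplying out (1) shows that the Schur complement of the entry $1+U_{00}$ in $1+U$ is $1+H$. This complement is also the inverse of the lower right block of $(1+U)^{-1}=(1-A)/2$. Together with Cramer's rule for $1+U_{00}=1+\cos\theta$, this gives
$$H=(1+A')(1-A')^{-1},\qquad \cos^2(\theta/2)=\frac{\det(1-A')}{\det(1-A)}. \tag{8}$$
The two lifts of $U$ to $G$ are $\pm\exp(2\,\mathrm{artanh}\,A)$. By continuity from $A=0$, their holonomies are $\pm\exp(2\,\mathrm{artanh}\,A')$. They contribute equally to (5) whenever $\lambda_1-\mu_1$ is an integer, as we now assume.

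Let the nonzero eigenvalues of $A$ and $A'$ be $\pm ix_1,\dots,\pm ix_M$ and $\pm iy_1,\dots,\pm iy_m$, with $x$ and $y$ positive and decreasing. The rotation angles of $U$ and $H$ are $\psi_i=2\arctan x_i$ and $\phi_j=2\arctan y_j$. Write $\Delta(x^2)=\prod_{i<j}(x_i^2-x_j^2)$. Put $D_n(x)=\Delta(x^2)$ for even $n$ and $D_n(x)=\Delta(x^2)\prod x_i$ for odd $n$. Then $dA$ induces a constant multiple of the measure
$$D_{d+1}(x)\,D_d(y)\,dx\,dy\qquad\text{on}\quad x_1>y_1>x_2>\dots>0. \tag{9}$$

This is known [13], and the derivation is short. Let $w_j$ be the squared length of the component of $v$ in the $j$th invariant plane of $A'$. For odd $d$, let $w_M$ be the squared component along the kernel of $A'$, and put $y_M=0$. Expanding $\det(z+A)$ gives
$$\prod_{i=1}^M\frac{z^2+x_i^2}{z^2+y_i^2}=1+\sum_{j=1}^M\frac{w_j}{z^2+y_j^2}.$$
So positive $w$ correspond bijectively to interlacing $x$. The Jacobian is $dw=\Delta(x^2)\,d(x^2)/\Delta(y^2)$, with $M$ variables in each $\Delta$. The measure $dv$ is proportional to $dw$, with an extra factor $w_M^{-1/2}=\prod_{j\le m}y_j/\prod_ix_i$ for odd $d$. Multiplying by the usual weight $D_d(y)^2dy$ of $dA'$ gives (9).

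In these variables Weyl's character formula reads, up to constants that depend only on $d$,
$$\chi_\lambda(U)\propto\frac{\det[S_{d+1}(\ell_i\psi_j)]}{D_{d+1}(x)\prod c(\psi_j)^{d-1}},\qquad \chi_\mu(H)\propto\frac{\det[S_d(g_i\phi_j)]}{D_d(y)\prod c(\phi_j)^{d-2}}, \tag{10}$$
where $S_n=\sin$ for odd $n$ and $S_n=\cos$ for even $n$. For the group of even degree we have dropped a determinant of sines, which is odd in the sign of the Pfaffian. It integrates to zero, because that sign is reversed by $v\to-v$ when $d$ is odd, and by a reflection of $\mathbb R^d$ when $d$ is even.

The factors $D_n$ cancel between (9) and (10). Using $\det(1-A)=\prod c(\psi_i)^{-2}$, its analogue for $A'$, and (8), we see that $c_{\lambda\mu}$ is a constant times the integral of
$$\det\big[S_{d+1}(\ell_i\psi_j)\,c(\psi_j)^{2\alpha-1}\big]\,\det\big[S_d(g_i\phi_j)\,c(\phi_j)^{-2\alpha}\big]$$
over $\pi>\psi_1>\phi_1>\psi_2>\dots>0$. For decreasing $\psi$ and $\phi$, the indicator of this region is $\det[\,\mathbf 1(\psi_i>\phi_j)\mid1\,]$. Here and below, the column after the bar is present only for odd $d$. Applying Andréief's identity in $\phi$ and then in $\psi$, we obtain $\det[I(\ell_i,g_j)]$ for even $d$ and $\det[J(\ell_i,g_j)\mid N(\ell_i)]$ for odd $d$. The integral $J$ is (6) with sine and cosine exchanged, and
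$$N(\ell)=\int_0^\pi\cos(\ell\psi)\,c(\psi)^{2\alpha-1}d\psi=\frac{2^{1-2\alpha}\,\pi\,\Gamma(2\alpha)}{\Gamma(\alpha+\frac12+\ell)\,\Gamma(\alpha+\frac12-\ell)}.$$

To find $J$, integrate by parts with $\sin(h\psi)\,c^{2\alpha}$. For $h>0$ this gives
$$(h+\alpha)J(h+\tfrac12,g)+(h-\alpha)J(h-\tfrac12,g)=-\pi\delta_{hg}.$$
The function $-\pi r$ solves this equation. The function $N$ solves the homogeneous equation and is positive at the starting values $\ell=0,\frac12$. So $J+\pi r$ is a multiple of $N$, and that multiple drops out of the determinant. For both parities of $d$ we conclude that
$$c_{\lambda\mu}=C_d\,\det\big[r(\ell_i,g_j)\mid N(\ell_i)\big], \tag{11}$$
with $C_d$ independent of $\lambda$, $\mu$ and $s$. Thus in even dimensions the overlap is a determinant of the overlaps (6) for the two-sphere.

When $\lambda\succ\mu$, the matrix in (11) is triangular. The constant is fixed by $c_{00}=1$ at $s=0$, where the diagonal entries $r$ equal $1/(d-j)$. Put $\nu=1$ for even $d$, and for odd $d$ put
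$$\nu(\ell)=\frac{4^{-s}\,\Gamma(d+2s)\,(m!)^2}{\Gamma(d)\,\Gamma(m+1+s+\ell)\,\Gamma(m+1+s-\ell)}. \tag{12}$$
We have proved our main result. *For every $d\ge2$, $\beta>0$, $s\ge0$ and every weight with $\mu_m\ge0$,*
$$\boxed{\;\tilde P_\mu(s)=\sum_{\lambda\succ\mu}\dim\lambda\;e^{-\beta E_{\lambda\mu}/2}\;\nu(\lambda_{m+1})\prod_{j=1}^m(-1)^{n_j}\frac{(d-j)\,(\mu_j+1-j-s)_{n_j}}{(\mu_j+d-j+s)_{n_j+1}}\;} \tag{13}$$
*The density of $H$ with respect to Haar measure on $K$ is the uniformly convergent series $\sum_\mu\tilde P_\mu\chi_\mu$. The density on $SO(d)$ is obtained by keeping only the integer weights.*

The numbers $c_{\lambda\mu}$ are the eigenvalues of an integral operator on the sphere, whose kernel is geodesic transport weighted by $\cos^{2s}(\theta/2)$. After the antipodal map this is a Knapp–Stein kernel. Product formulas for such eigenvalues are known in representation theory [14], and we claim no priority for the product itself. The determinantal form (11) is what we need next.

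We now find the joint distribution of the rotation angles $\phi_1,\dots,\phi_m\in[0,\pi]$ of $H\in SO(d)$. Take $s=0$ and integer weights. Let $\epsilon(0)=1$ and $\epsilon(x)=2$ for $x>0$.

By Weyl's formula, $\dim\lambda\propto\det[\ell_j^{\,d+1-2i}]$. Since (11) vanishes unless $\lambda\succ\mu$, we may sum (5) over all $\ell_1>\dots>\ell_M\ge0$ in $\frac{d+1}2+\mathbb Z$. A weight $\prod\epsilon(\ell_i)$ accounts, up to a constant, for the sign of $\lambda_{m+1}$. The Cauchy–Binet formula gives
$$\tilde P_\mu=\kappa\det\big[\mathbf a(g_1),\dots,\mathbf a(g_m)\mid\mathbf b\big],$$
where $\kappa$ does not depend on $\mu$, and the column vectors have components
$$a_i(g)=\sum_\ell\epsilon(\ell)\,\ell^{\,d+1-2i}\,r(\ell,g)\,e^{-\beta(\ell^2-g^2)/2},\qquad b_i=\sum_\ell\epsilon(\ell)\,\ell^{\,d+1-2i}N(\ell)\,e^{-\beta\ell^2/2}.$$
Let $\rho_j=d/2-j$. As $\tilde P_0=1$, the vectors $\mathbf a(\rho_j)$, together with $\mathbf b$ for odd $d$, form a basis. If $F_j(g)$ is the coefficient of $\mathbf a(\rho_j)$ in $\mathbf a(g)$, then
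$$\tilde P_\mu=\det[F_j(g_i)],\qquad F_j(\rho_i)=\delta_{ij},\qquad F_j(\tfrac d2-1+p)=(-1)^{j-1}\tilde P_{(p,1^{j-1})}\quad(p\ge1). \tag{14}$$
The last equality is the first one applied to the hook $\mu=(p,1^{j-1})$. So every character average is a determinant of hook averages, a Giambelli property of the kind studied in [15].

Let $u_g(\phi)=S_d(g\phi)$ and $v_g=\epsilon(g)u_g/\pi$. These are biorthogonal on $[0,\pi]$. Under Haar measure the unordered angles have density $\det[u_{\rho_j}(\phi_i)]\det[v_{\rho_j}(\phi_i)]/m!$. The character $\chi_\mu$, summed over the signs of $\mu_m$ for even $d$, equals $\det[v_{g_j}(\phi_i)]/\det[v_{\rho_j}(\phi_i)]$. We insert (14) in $\sum\tilde P_\mu\chi_\mu$, apply Cauchy–Binet again, and move the factors $\epsilon(\rho_j)/\pi$ from one determinant to the other. The density of the angles is
$$\frac1{m!}\det[v_{\rho_j}(\phi_i)]\,\det[\Psi_{\rho_j}(\phi_i)],\qquad \Psi_h=u_h+\sum_{g=\frac d2,\frac d2+1,\dots}B(h,g)\,u_g, \tag{15}$$
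where $B(\rho_j,g)=2F_j(g)/\epsilon(\rho_j)$. Since $\int_0^\pi v_{\rho_i}\Psi_{\rho_j}d\phi=\delta_{ij}$, this is a biorthogonal ensemble [16]. Hence *the rotation angles are determinantal: their $k$-point correlation function is $\det[\mathcal K(\phi_a,\phi_b)]_{a,b\le k}$, with*
$$\mathcal K(\phi,\phi')=\sum_{j=1}^mv_{\rho_j}(\phi)\,\Psi_{\rho_j}(\phi'). \tag{16}$$

It remains to compute $B$. For $\mu=(p,1^{j-1})$ and $s=0$, the zeros of the numerators in (13), and of $\nu$ when $d=3$, leave two families of weights. These are $\lambda=(P,1^{j-1})$ and $\lambda=(P,1^j)$, with $P=p+n$. For the first family,
$$c_{\lambda\mu}=(-1)^n\frac{(d-j)(p)_n}{(p+d-1)_{n+1}},\qquad E_{\lambda\mu}=p+j-1+n(n+2p+d-1),$$
$$\dim\lambda=\frac{(2P+d-1)\,(P+d-1)!}{(P+j-1)(P+d-j)\,(P-1)!\,(j-1)!\,(d-j)!}.$$
For the second, $c_{\lambda\mu}$ is multiplied by $j/(d-j)$, the energy is raised by $d-2j$, and $j$ is replaced by $j+1$ in the dimension.

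The case $j=m$ needs a comment. For odd $d$, the dimension formula for the second family already counts both signs of $\lambda_{m+1}$. For even $d$ that family is absent. Its formal contribution then equals that of the first, so keeping it supplies the factor $2/\epsilon(0)=2$ in $B$.

With $h=\rho_j$, $g=\frac d2-1+p$ and $\ell=g+n+\frac12$, we obtain in all cases
$$B(h,g)=\frac{(-1)^{\frac d2-h-1}\,\Gamma(g+\frac d2)}{\Gamma(g+1-\frac d2)\,\Gamma(\frac d2-h)\,\Gamma(\frac d2+h)}\sum_{n\ge0}(-1)^n\,2\ell\;e^{-\beta(\ell^2-g^2-\frac14)/2}\sum_\pm\frac{e^{\pm\beta h/2}}{\ell^2-(h\pm\frac12)^2}. \tag{17}$$
For $d=2$ this gives $B(0,g)=2\tilde P_g$. Then $\mathcal K(\phi,\phi)$ is the function $Q$ of [4], folded onto $[0,\pi]$. As $\beta\to\infty$ the coefficients $B$ vanish, and (16) becomes the kernel of a Haar distributed rotation.

The spinor phase provides an analytic check in every dimension. By Schur's lemma its average is a multiple of the identity. For $\mu=(\frac12,\dots,\frac12)$, only $\lambda=(n+\frac12,\frac12,\dots,\frac12)$ contributes, with both signs of $\lambda_{m+1}$ for odd $d$. Its dimension is $2^m\binom{n+d-1}n$, and (13) shows that the multiple is
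$$\frac{2\,\Gamma(d)\,\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)\,\Gamma(d+\frac12)}\;e^{-\beta d/8}\sum_{n\ge0}(-1)^n\frac{(d)_n(\frac12)_n}{n!\,(d+\frac12)_n}\,e^{-\beta n(n+d)/2}.$$
As $\beta\to0$ the sum tends to ${}_2F_1(d,\frac12;d+\frac12;-1)$. By Kummer's theorem this is exactly the reciprocal of the prefactor, so the average tends to the identity, as it must.

We next describe the holonomy in high dimension. Put $q=e^{-\beta/2}$. *For fixed $\beta$, the empirical distribution of the eigenvalues $e^{i\phi}$ of $H$ converges in probability, as $d\to\infty$, to*
$$\frac1{2\pi}\,\frac{\sinh(\beta/2)}{\cosh(\beta/2)-\cos\phi}\,d\phi. \tag{18}$$
This is the Cauchy law found in flat space [8], wrapped around the circle.

To prove it, we show that $d^{-1}\mathrm{tr}H^k\to q^k$ for each $k\ge1$. The matrix $\exp(\theta\omega\cdot Y)-1$ has trace norm at most 4, so $|\mathrm{tr}\,U^k-\mathrm{tr}\,H^k|\le4k+1$. In $SO(n)$ with $n>2k$ one has [17]
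$$\mathrm{tr}\,U^k=\sum_{i=0}^{k-1}(-1)^i\chi_{(k-i,1^i)}(U)+\mathbf 1(k\text{ even}).$$
We average this using (4). The component $\mu=\lambda$ has energy $k$. All others have energy at least $d-2k$ and dimension at most $d^k$. The same identity at the unit element of $SO(d)$ sums the leading terms, and gives $\langle\mathrm{tr}\,U^k\rangle=dq^k+O(1)$.

For the variance, apply Itô's formula to the conditional mean of $\mathrm{tr}\,U(\beta)^k$ given $U(t)$. Its derivative along $Y_i$ is $k(Z_{0i}-Z_{i0})$, where $Z$ is an average of orthogonal matrices. The squares sum to at most $4k^2$, so the variance is at most $4k^2\beta$. This proves (18). For $k=1$, Eq. (4) gives the better bound $\|Z\|\le e^{-(\beta-t)/2}$. So $\mathrm{tr}\,U$ has variance at most 4, and mean at least $dq$, for all $\beta$.

The density (18) flattens in a time of order one, but the matrix $H$ takes longer to become uniform. Let $\delta_d(\beta)$ be the total variation distance between the law of $H$ and Haar measure, on either $SO(d)$ or $\mathrm{Spin}(d)$. *Then*
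$$\sup_{\beta>0}\Big|\,\delta_d(\beta)-\mathrm{erf}\big(d\,e^{-\beta/2}/\sqrt8\big)\Big|\longrightarrow0\qquad(d\to\infty). \tag{19}$$
Thus the distance drops from one to zero in a window of bounded width around $\beta=2\log d$. Cutoff is known for ordinary Brownian motion on the classical groups [18], but $H$ is not such a process. Our proof follows Teyssier's method of isolating finitely many characters [19].

It suffices to consider sequences along which $dq\to a\in[0,\infty]$. If $a=\infty$, the bounds above show that $\mathrm{tr}H$ has diverging mean and bounded variance. Under Haar measure it has mean 0 and variance 1, so $\delta_d\to1$ by Chebyshev's inequality.

Now let $a<\infty$. Write $|\lambda|=\sum|\lambda_j|$ and $b=(d+1)^2$. By (5) and the Cauchy–Schwarz inequality,
$$\tilde P_\mu^2\le\sum_{\lambda\succ\mu}(\dim\lambda)^2q^{2E_{\lambda\mu}}.$$
For integer weights, (3) gives $E_{\lambda\mu}\ge|\lambda|\ge|\mu|$, and each $\lambda$ contains at most $3^{|\lambda|}$ weights $\mu$. The matrix elements of the representations with $|\lambda|=k$ are linearly independent homogeneous polynomials of degree $k$ in the $b$ entries of $U$. Hence $\sum_{|\lambda|=k}(\dim\lambda)^2\le\binom{b+k-1}k$, and for large $d$
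$$\sum_{|\mu|>L}\tilde P_\mu^2\le\sum_{k>L}\binom{b+k-1}k(3q^2)^k\le2^{-L}(1-6q^2)^{-b}\longrightarrow2^{-L}e^{6a^2}. \tag{20}$$

A spinor weight $\lambda$ is, up to the sign of its last entry, $\lambda'+(\frac12,\dots,\frac12)$ with $\lambda'$ a partition. It has $\dim\lambda\le2^m\dim\lambda'$ and $E_{\lambda\mu}\ge|\lambda'|+m/2$, and it contains at most $2\cdot3^{|\lambda'|}$ weights $\mu$. So all spinor weights together contribute at most $4(4q)^m(1-3q^2)^{-b}$ to $\sum\tilde P_\mu^2$. This tends to zero.

Next fix a partition $\mu$ of $k$, with $f^\mu$ standard tableaux. Since $\dim\lambda\sim f^\mu d^k/k!$ for $\lambda=\mu$, that term of (13) tends to $f^\mu a^k/k!$. There are at most $(k+1)^n$ terms with $\sum n_j=n\ge1$. Each has $|c_{\lambda\mu}|\le1$, $\dim\lambda\le(d+1)^{k+n}$ and $E_{\lambda\mu}\ge k+n(d-2k)$. Their sum tends to zero, so $\tilde P_\mu\to f^\mu a^k/k!$.

For large $d$, multiplying $\chi_\mu$ by $\mathrm{tr}H$ adds or removes one box in all possible ways. The sums $T_k=\sum_{|\mu|=k}f^\mu\chi_\mu$ therefore satisfy $(\mathrm{tr}H)\,T_k=T_{k+1}+kT_{k-1}$. So they are the monic Hermite polynomials $\mathrm{He}_k(\mathrm{tr}H)$. By (20), the $L^2$ distance between the density of $H$ and
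$$\sum_{k\le L}\frac{a^k}{k!}\,\mathrm{He}_k(\mathrm{tr}H)$$
has upper limit at most $2^{-L/2}e^{3a^2}$. Under Haar measure, $\mathrm{tr}H$ converges with all its moments to a standard Gaussian $\xi$ [17]. Letting $d\to\infty$ and then $L\to\infty$, we get
$$\delta_d\to\tfrac12\big\langle\big|e^{a\xi-a^2/2}-1\big|\big\rangle=\mathrm{erf}(a/\sqrt8),$$
which proves (19).

The parameter $s$ allows the endpoint to be weighted. Its integer values give all moments of the bounded variable $\cos^2(\theta/2)$. So (13) also determines the joint law of the distance from the pole and the conjugacy class of $H$. As $s\to\infty$ the weight concentrates on closed paths, and $c_{\lambda\mu}/c_{00}\to1$ for all $\lambda\succ\mu$. Only the energies and their degeneracies then remain, as in the closed path calculations of [3].

In summary, the distribution of solid angles is the first member of an exactly solvable family with one member in each dimension. Non-commutativity enters through interlacing, of both the rotation angles and the highest weights, and this reduces the problem to determinants of one-variable functions. The argument depends on the corner property (8). We have not obtained the full holonomy on other symmetric spaces, such as the Grassmannians that describe a general degenerate level.
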